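# Which tracial boundaries force 𝒵-stability of AH algebras with diagonal maps?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A simple unital infinite-dimensional AH algebra with diagonal maps is 𝒵-stable whenever the extreme traces over each extreme state of $K_0$ form a σ-compact set. Conversely, every Polish space that is not σ-compact is the extreme tracial boundary of such an algebra that is not 𝒵-stable and has the K-theory of the CAR algebra. We also construct a simple unital AH algebra with stable rank one and a unique trace that is not 𝒵-stable, answering a question of Niu.

## 1. Introduction

Call $A$ a *simple diagonal AH algebra* if it is a simple, unital, infinite-dimensional AH algebra with diagonal maps over compact metrizable spaces. Let $T(A)$ be its trace simplex, and let $\rho:T(A)\to S(K_0(A))$ be the natural map to the states of $K_0(A)$.

### Previous results

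Such an algebra is known to be 𝒵-stable under each of the following hypotheses.

1. $\partial_eT(A)$ is countable (Niu [N, Theorem 1.1]).
2. For some finite $M$, every fibre of $\rho$ has at most $M$ extreme points (same theorem).
3. $\partial_eT(A)$ is compact (Elliott–Niu [EN1]).

To my knowledge these are the best known tracial criteria for this class. Results on tracial boundaries of general nuclear algebras, such as [TWW], also assume strict comparison, which here is part of the conclusion.

Building on work of OpenAI on minimal homeomorphisms, Elliott and Niu [EN2] recently proved that the radius of comparison of $A$ is half its mean dimension. So 𝒵-stability is equivalent to mean dimension zero. That theorem does not say which trace spaces force the mean dimension to vanish.

On the negative side, the non-𝒵-stable algebras of Villadsen [V1] have the Poulsen simplex as their trace space [ELN].

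### New results

**Theorem A.** *Let $A$ be a simple diagonal AH algebra. Suppose that $\partial_e\rho^{-1}(\kappa)$ is σ-compact for every extreme state $\kappa$ of $K_0(A)$. Then $A$ has mean dimension zero. Hence it is 𝒵-stable and is an AH algebra without dimension growth.*

This contains (1), (2) and (3), and requires no uniformity in $\kappa$. New cases include finite-dimensional fibres of unbounded dimension, fibres that are arbitrary Bauer simplices, and every locally compact $\partial_eT(A)$.

**Theorem B.** *Let $E$ be a Polish space that is not σ-compact. There is a simple diagonal AH algebra $A$ with*
$$K_0(A)=\mathbb Z[1/2],\qquad K_1(A)=0,\qquad \partial_eT(A)\cong E$$
*that is not 𝒵-stable.*

The boundary $\partial_eT(A)$ is always Polish, and for extreme $\kappa$ the set $\partial_e\rho^{-1}(\kappa)$ is closed in it. The two theorems therefore give the optimal form of (1) and (3).

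**Corollary.** *A nonempty Polish space $E$ is σ-compact if and only if every simple diagonal AH algebra with $\partial_eT(A)\cong E$ is 𝒵-stable.*

In particular, a zero-dimensional boundary does not force 𝒵-stability: take $E$ to be the irrationals.

Simple diagonal AH algebras have stable rank one [EHT]. Niu [N, Remark 4.1] asked whether, conversely, every simple AH algebra of stable rank one has diagonal maps. The answer is no, and stable rank one cannot replace diagonal maps in Theorem A.

**Theorem C.** *There is a simple unital AH algebra with stable rank one, a unique trace and infinite radius of comparison. It is not 𝒵-stable, and it is not isomorphic to an AH algebra with diagonal maps.*

We do not settle whether every simple infinite-dimensional AH algebra of real rank zero is 𝒵-stable.

## 2. Preliminaries

A *diagonal system* is built on a Bratteli diagram with finite vertex sets $V_j$, $j\ge0$. Each vertex $v$ carries a compact metrizable space $X_v$ and a Hermitian vector bundle $\xi_v$ of rank $n_v$. Each edge $e$ from $s(e)\in V_j$ to $w\in V_{j+1}$ carries a continuous map $\lambda_e:X_w\to X_{s(e)}$. We require $\xi_w=\bigoplus_e\lambda_e^*\xi_{s(e)}$, summed over the edges ending at $w$.

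The algebras are $A_j=\bigoplus_{v\in V_j}\operatorname{End}(\xi_v)$, with connecting maps $f\mapsto\bigoplus_e f\circ\lambda_e$. Let $A$ be the limit.

Put $X_j=\bigsqcup_{v\in V_j}X_v$, and $n(x)=n_v$ for $x\in X_v$. For a path $e$ from level $i$ to $w\in V_j$, let $\lambda_e$ be the composite map and put $p(e)=n_{s(e)}/n_w$. Writing $C(\cdot)$ for real continuous functions, define $T_{ij}:C(X_i)\to C(X_j)$ by
$$T_{ij}f(x)=\sum_e p(e)f(\lambda_e x)\qquad(x\in X_w).$$

A trace $\tau$ on $A$ is the same as a sequence of probability measures $\mu_j$ on $X_j$ with $\mu_j\circ T_{ij}=\mu_i$. We write $\tau(f)=\mu_j(f)$ for $f\in C(X_j)$. The space $\operatorname{Aff}T(A)$ of continuous affine functions is the inductive limit of the order unit spaces $C(X_j)$.

A diagonal argument gives the following fact.

> **(L)** Any sequence of points $x_j\in X_j$, with $j\to\infty$, has a subsequence along which $T_{ij}f(x_j)\to\tau(f)$ for all $i$ and $f\in C(X_i)$, where $\tau$ is a trace. The same holds for probability measures in place of points.

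We call such a $\tau$ a *limit trace* of the sequence.

If $A$ is simple and infinite-dimensional, then $\min_{v\in V_j}n_v\to\infty$. Otherwise a limit of point evaluations would give a finite-dimensional representation of $A$.

Each trace $\tau$ determines a Markov chain $(x_j)$, running towards lower levels. The point $x_j$ has law $\mu_j$. Given $\mathcal G_{j+1}=\sigma(x_k:k\ge j+1)$, it is obtained by choosing an edge $e$ with probability $p(e)$ and setting $x_j=\lambda_e(x_{j+1})$. Thus
$$\mathbb E[f(x_i)\mid\mathcal G_j]=T_{ij}f(x_j).$$

**Lemma 2.1.** *Consider any diagonal system.*

*(a) If $\tau$ is extreme, every almost sure limit of random variables $g_j(x_j)$ is constant. Moreover $T_{ij}f(x_j)\to\tau(f)$ almost surely.*

*(b) The numbers $\tau(|T_{ij}f-\tau(f)|)$ are nonincreasing in $j$. They tend to $0$ for all $i$ and $f$ if and only if $\tau$ is extreme.*

*Proof.* Let $B\in\bigcap_j\mathcal G_j$ have probability in $(0,1)$. The laws of the $x_j$ conditioned on $B$, and on its complement, define two traces of which $\tau$ is a proper convex combination. If $\tau$ is extreme, both equal $\tau$. So each $x_j$ is independent of $\bigcap_k\mathcal G_k$. A limit as in (a) is therefore independent of itself, hence constant. Reverse martingale convergence gives the rest of (a).

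In (b), monotonicity is Jensen's inequality, and convergence for extreme $\tau$ follows from (a). Conversely, if $\tau=(\tau'+\tau'')/2$, then
$$|\tau'(f)-\tau(f)|\le2\tau(|T_{ij}f-\tau(f)|).\qquad∎$$

We use the following standard way to arrange simplicity.

> **(S)** Consider a unital inductive system of homogeneous algebras $A_k$, with a fixed dense sequence in each. Let $\mathcal F_k\subset A_k$ consist of the images of the first $k$ terms of the sequences in $A_0,\dots,A_k$. Suppose that for each $f\in\mathcal F_k$, the map $A_k\to A_{k+1}$ contains as a direct summand the evaluation at a point where $f$ attains its norm. Then the limit is simple.

Indeed, suppose $a\in A_i$ has norm one in the limit, and approximate it within $1/3$ by a term of the dense sequence. Then the image of $a$ is nonzero at one of the chosen points at a later stage. At the next stage it vanishes nowhere, so it is full.

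## 3. Proof of Theorem A

Covers are finite indexed open covers, and $m_\beta(x)$ is the number of members of $\beta$ containing $x$. For a cover $\alpha$ of $X_i$, let $\alpha_j$ be the cover of $X_j$ given on each $X_w$ by $\bigvee_e\lambda_e^{-1}\alpha$.

The system has *mean dimension zero* if, for every such $\alpha$ and every $\varepsilon>0$, some $\alpha_j$ has a refinement $\beta$ with $m_\beta\le\varepsilon n$. This agrees with [N, Definition 3.6] because $\min n_v\to\infty$.

Niu [N, §§4–5], using Winter's work and classification, proved that **a simple diagonal AH algebra of mean dimension zero is 𝒵-stable and is an AH algebra without dimension growth.** His base spaces are connected, but this implication does not use connectedness. The nerve construction in his §4 gives homogeneous local approximations with small dimension-to-rank ratio, and his §5 uses only these approximations.

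So fix a cover $\alpha$. After discarding initial levels, we may assume it covers $X_0$.

- Call $h\in C(X_j)$ *admissible* if $\alpha_j$ has a refinement $\beta$ with $m_\beta\le nh$ pointwise.
- Call $S\subset T(A)$ *null* if for each $\varepsilon>0$ there is an admissible $h$, at some level, with $\tau(h)\le\varepsilon$ for all $\tau\in S$.

We need a pointwise version of the Lindenstrauss–Weiss subadditivity inequality [LW].

**Lemma 3.1.** *Covers $\beta_1,\dots,\beta_N$ of a compact metrizable space have a common refinement $\beta$ with $m_\beta\le\sum_k m_{\beta_k}$.*

*Proof.* For each $k$, take an ordered partition of unity $(\phi_U)_{U\in\beta_k}$ subordinate to $\beta_k$. Cut $[0,1]$ into consecutive intervals $I_U(x)$ of lengths $\phi_U(x)$. The sets
$$\{x:\ I_{U_1}(x)\cap\dots\cap I_{U_N}(x)\text{ has positive length}\},\qquad U_k\in\beta_k,$$
form an open common refinement. The number containing $x$ is the number of pieces into which the $N$ partitions jointly cut $[0,1]$. This is at most $1+\sum_k(m_{\beta_k}(x)-1)$. ∎

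In particular, if $h\in C(X_j)$ is admissible, so is $T_{jk}h$. Admissible functions can therefore always be moved to a common level.

The next proof uses different refinements on different, equidistributed blocks. This idea also underlies the compact case in [EN1].

**Lemma 3.2.** *Every compact set $K\subset\partial_eT(A)$ is null.*

*Proof.* First consider a single trace $\tau$. Cover $X_j$ by open balls $B_1,\dots,B_l$ with $\mu_j$-null boundaries whose closures refine $\alpha_j$. The closed sets $\overline{B_k}\setminus\bigcup_{i<k}B_i$ cover $X_j$, and their measures sum to $1$. Choose continuous functions $g_k\ge0$, equal to $1$ on small neighbourhoods of these sets, with $\sum_k\mu_j(g_k)\le2$. Then $h=\sum_k g_k/n$ is admissible, and $\tau(h)\le2/\min_{V_j}n_v$. So $\{\tau\}$ is null.

Now fix $\varepsilon>0$. By compactness there are admissible $h_1,\dots,h_r$ with $\min_a\tau(h_a)<\varepsilon$ for all $\tau\in K$. By Lemma 2.1(b) and Dini's theorem, we can move them to a level $j$ so high that
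$$\sum_a\tau(|h_a-\tau(h_a)|)<\varepsilon\qquad(\tau\in K).$$
Let $\beta_a$ be a cover witnessing the admissibility of $h_a$.

Choose $k>j$ such that $p(e)\le1/r$ for all paths $e$ from level $j$ to level $k$. On $X_k$ put
$$H_a=T_{jk}h_a,\qquad H=\min_aH_a,\qquad D(x)=\sum_a\sum_ep(e)\,|h_a(\lambda_ex)-H_a(x)|.$$
For $\tau\in K$ we have $\tau(H)<\varepsilon$. The triangle inequality and Lemma 2.1(b) give $\tau(D)<2\varepsilon$.

Let $(\psi_a)$ be a partition of unity subordinate to the sets $\{H_a<H+\varepsilon\}$. Fix $w\in V_k$. Cut $[0,1]$ into consecutive intervals $I_e$ of lengths $p(e)$, and also into consecutive intervals $J_a(x)$ of lengths $\psi_a(x)$. Put
$$O_{e,a}=\{x\in X_w: I_e\cap J_a(x)\text{ has positive length}\}.$$
The second partition has at most $r-1$ cut points, so
$$\sum_{(e,a):\,x\in O_{e,a}}p(e)\le1+(r-1)\max_ep(e)\le2.$$

For each $e$, the sets $O_{e,a}\cap\lambda_e^{-1}U$, with $a\le r$ and $U\in\beta_a$, form a cover of $X_w$ refining $\lambda_e^{-1}\alpha_j$. Lemma 3.1 gives a refinement $\beta$ of $\alpha_k$ with
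$$\frac{m_\beta(x)}{n_w}\le\sum_{(e,a):\,x\in O_{e,a}}p(e)\,h_a(\lambda_ex)\le D(x)+2(H(x)+\varepsilon).$$
Thus $D+2(H+\varepsilon)$ is admissible. Its trace is at most $6\varepsilon$ on $K$. ∎

**Lemma 3.3.** *Let $S\subset T(A)$ be compact and convex. If $\partial_eS$ is covered by null sets $S_1,S_2,\dots$, then $S$ is null.*

*Proof.* If $g,h$ are admissible at the same level and $c>0$, then
$$2c+h\min(1,g/c)\tag{3.1}$$
is admissible. To see this, restrict the cover for $g$ to $\{g<2c\}$, restrict the cover for $h$ to $\{g>c\}$, and take the union of the two families.

Fix $\varepsilon>0$, put $c_k=2^{-k}\varepsilon$, and start with any admissible $h_0$. Given $h_{k-1}$, choose an admissible $g$ with $\tau(g)\le c_k^2/\|h_{k-1}\|$ on $S_k$. Move both functions to a common level, and define $h_k$ by (3.1) with $h=h_{k-1}$ and $c=c_k$. Then
$$\tau(h_k)\le\tau(h_{k-1})+2c_k\ \text{ on }T(A),\qquad \tau(h_k)\le3c_k\ \text{ on }S_k.$$

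Hence the continuous affine functions $u_k(\tau)=\tau(h_k)+2c_k$ decrease. Their limit is affine, upper semicontinuous and at most $5\varepsilon/2$ on $\partial_eS$. By Bauer's maximum principle the same bound holds on $S$. The increasing open sets $\{u_k<3\varepsilon\}$ therefore cover $S$, so one of them contains $S$. ∎

*Proof of Theorem A.* Let $\hat X_j$ be the space of connected components of $X_j$. It is compact and metrizable, and it is just $V_j$ when the $X_v$ are connected. The maps $\lambda_e$ induce a diagonal system on the $\hat X_j$, with trivial bundles of the same ranks. Let $\hat T_{ij}$ be its operators and $\Sigma$ its trace simplex.

The push-forward map $T(A)\to\Sigma$ is onto by (L). Two traces have the same push-forward exactly when they agree on $K_0$. This is because ranks of projections are locally constant and clopen sets define projections. Since $\rho$ is also onto (see [N, §2]), we may identify $\rho$ with the push-forward map.

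For a component $c\in\hat X_j$, let $d_j(c)$ be the least value of $m/n(c)$ such that some clopen neighbourhood of $c$ has a cover refining $\alpha_j$ with multiplicity at most $m$. Every neighbourhood of a component contains a clopen one. The functions $d_j$ have these properties:

- $d_j$ is bounded and upper semicontinuous.
- $d_k\le\hat T_{jk}d_j$, by Lemma 3.1.
- $d_j(c)\le\max_{x\in c}h(x)$ for admissible $h\in C(X_j)$, since multiplicities are integers.
- $\alpha_j$ has a refinement $\beta$ with $m_\beta\le n\max d_j$, obtained from a clopen partition.

It therefore suffices to show that $\gamma=\lim_j\max d_j$ is zero. The function
$$u(\kappa)=\lim_j\kappa(d_j)$$
on $\Sigma$ is a decreasing limit of affine upper semicontinuous functions, so it has both properties.

Let $\kappa\in\Sigma$ be extreme. Then $\rho^{-1}(\kappa)$ is a closed face of $T(A)$. By hypothesis and Lemmas 3.2 and 3.3, it is null. Given $\varepsilon>0$, choose an admissible $h\in C(X_i)$ with $\tau(h)\le\varepsilon$ on this face.

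Let $(c_j)$ be the Markov chain of $\kappa$. By Lemma 2.1(a) and separability, almost surely its only limit trace is $\kappa$. Fix such a sample path, and choose $x_j\in c_j$ maximizing $T_{ij}h$ on $c_j$. Every limit trace of $(x_j)$ lies in $\rho^{-1}(\kappa)$, so
$$\limsup_jd_j(c_j)\le\limsup_jT_{ij}h(x_j)\le\varepsilon.$$
The reverse Fatou lemma gives $u(\kappa)\le\varepsilon$. Thus $u=0$ on $\partial_e\Sigma$, and hence on $\Sigma$ by Bauer's principle.

Finally, choose $c_j$ maximizing $d_j$, and let $\kappa$ be a limit trace of $(c_j)$. For each $i$, upper semicontinuity gives, along the corresponding subsequence,
$$\kappa(d_i)\ge\limsup_j\hat T_{ij}d_i(c_j)\ge\gamma.$$
Hence $\gamma\le u(\kappa)=0$. ∎

## 4. Proof of Theorem B

In this section, systems have one vertex at each level, trivial bundles and $n_0=1$. There are $N_j$ maps from level $j+1$ to level $j$.

We first add labels to a Villadsen system to make its extreme boundary zero-dimensional. We then enlarge its trace simplex to one with boundary $E$, and realize the larger simplex by a simple system.

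We use *rounding maps*. Let $\Omega$ be a finite ordered set, $N\ge1$ and $t\in\operatorname{Prob}(\Omega)$. Cut $[0,1]$ into consecutive intervals $J_\omega$ of lengths $t(\omega)$, and put
$$R_m(t)(\omega)=N\,\bigl|J_\omega\cap[\tfrac{m-1}N,\tfrac mN]\bigr|\qquad(1\le m\le N).$$
Each $R_m$ is a continuous self-map of $\operatorname{Prob}(\Omega)$. The measures $R_m(t)$ average to $t$, so they are supported in the support of $t$. All but at most $|\Omega|-1$ of them are point masses.

### 4.1. Disconnecting the boundary

Let $\Lambda=\operatorname{Prob}(\{0,1\}\times\{+,-\})$. We call the four underlying points *labels*, and the first coordinate of a label its *class*.

**Lemma 4.1.** *Let $(Y_j,\lambda_{j,m})$ be a system with $\sum_j1/N_j<\infty$, and let $f\in C(Y_i)$. There is a system on the spaces $Y_j\times\Lambda$, whose maps have first coordinate $\lambda_{j,m}(y)$, with the following property. Its extreme boundary has a clopen subset that contains every extreme $\tau$ with $\tau(f)<0$ and no $\tau$ with $\tau(f)>1$.*

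*Proof.* Put $a(s)=\max(0,\min(1,1-3s))$ and $b(s)=a(1-s)$. Let $\Gamma_s:\Lambda\to\Lambda$ be the following Markov matrix.

- A label of class $1$ switches class with probability $a(s)$.
- A label of class $0$ switches class with probability $b(s)$.
- A label that switches receives each sign with probability $1/2$. Otherwise it is unchanged.

Put $f_j=T_{ij}f$ for $j\ge i$, and $f_j=0$ for $j<i$. The new maps from level $j+1$ to level $j$ are
$$(y,t)\longmapsto\bigl(\lambda_{j,m}(y),\,R_m(\Gamma_{f_{j+1}(y)}t)\bigr),\qquad1\le m\le N_j.$$

For the chain $(y_j,t_j)$ of a trace, write
$$s_j=f_j(y_j),\qquad u_j=t_j(0,+)+t_j(0,-),\qquad v_j=t_j(0,+)-t_j(0,-).$$
The averaging property of the $R_m$ gives
$$\begin{aligned}\mathbb E[v_{k-1}\mid\mathcal G_k]&=(1-b(s_k))\,v_k,\\ \mathbb E[u_{k-1}\mid\mathcal G_k]&=(1-b(s_k))\,u_k+a(s_k)(1-u_k).\end{aligned}\tag{4.1}$$

*Each extreme trace has a label.* Let $\tau$ be extreme and put $s=\tau(f)$. Almost surely $s_j\to s$. The probability that $t_j$ is not a point mass is at most $3/N_j$. By Borel–Cantelli, $t_j$ is almost surely a label for all large $j$.

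If $s<2/3$, then $b(s_j)=0$ for large $j$. If $s>1/3$, then $a(s_j)=0$ for large $j$. In either case, at high levels the label can change only by switching class in one fixed direction, so it changes at most once. Thus $t_j$ is eventually equal to a label $\ell(\tau)$, which is deterministic by Lemma 2.1(a). Its class is $0$ if $s<0$, and $1$ if $s>1$.

*The class of $\ell(\tau)$ is locally constant.* By symmetry, assume $\ell(\tau)=(0,+)$. Choose $\delta>0$ such that $a$ or $b$ vanishes on $[s-\delta,s+\delta]$. Choose $j\ge i$ with
$$\mathbb E|s_j-s|<\delta/8,\qquad\mathbb Ev_j>1/2.\tag{4.2}$$
With $s$ and $j$ fixed, these inequalities define a neighbourhood of $\tau$.

Suppose an extreme trace $\tau'$ in this neighbourhood has class $1$, and work with its chain. By Doob's maximal inequality, the event
$$B=\Bigl\{\sup_{k\ge j}|s_k-s|>\delta\Bigr\}$$
has probability less than $1/8$.

Fix $J>j$. Run the chain down from level $J$, and stop at the first level $\sigma>j$ with $|s_\sigma-s|>\delta$. If there is none, put $\sigma=j$. Then $\sigma=j$ outside $B$.

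If $b$ vanishes on $[s-\delta,s+\delta]$, the stopped process $v$ is a martingale by (4.1). Hence
$$\mathbb Ev_j\le\mathbb Ev_\sigma+2\,\mathbb P(B)\le\mathbb Ev_J+1/4.$$
If $a$ vanishes there, the stopped process $u$ is a supermartingale. Hence
$$\mathbb Ev_j\le\mathbb Eu_j\le\mathbb Eu_\sigma+\mathbb P(B)\le\mathbb Eu_J+1/8.$$
Since $\tau'$ has class $1$, we have $|v_J|\le u_J\to0$ almost surely. Letting $J\to\infty$ contradicts (4.2) in both cases.

So the extreme traces of class $0$ form the required clopen set. ∎

Let $Q=[-1,1]^6$ and $N_j=2^{j+1}$. Start with the spaces $Q^{n_j}$ and the block projections
$$Q^{n_{j+1}}=(Q^{n_j})^{N_j}\to Q^{n_j}.$$
Apply Lemma 4.1 infinitely often. By a diagonal enumeration, arrange that a dense subset of every $C(Q^{n_i}\times\Lambda^k)$ is treated. The result is a system on the compact convex spaces
$$Y_j=Q^{n_j}\times\Lambda^{\mathbb N}.$$
Let $F$ be its trace simplex, and let $q:Y_0\to Q$ be the projection. As $e$ ranges over the paths from level $0$ to level $j$,
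$$\text{the maps }q\circ\lambda_e:Y_j\to Q\text{ are the }n_j\text{ coordinate projections.}\tag{4.3}$$

**Proposition 4.2.** *The space $\partial_eF$ is zero-dimensional.*

*Proof.* Let $\tau\in\partial_eF$ and let $U$ be a neighbourhood of $\tau$ in $F$. Slices form a neighbourhood base at an extreme point (Choquet's lemma), and the treated functions are dense in $\operatorname{Aff}F$. So some treated $f$ satisfies $\tau(f)<0$, and $\tau'(f)>1$ for all $\tau'\notin U$.

Consider the system obtained just after treating $f$. Restriction of traces to it is continuous, and preserves extremality by Lemma 2.1(b). The clopen set of Lemma 4.1 therefore pulls back to a clopen neighbourhood of $\tau$ in $\partial_eF$ contained in $U$. ∎

### 4.2. Prescribing the boundary

Haydon [H] proved that every Polish space is the extreme boundary of a simplex. We need a relative version.

**Proposition 4.3.** *Let $F$ be a metrizable Choquet simplex, and identify $\partial_eF$ homeomorphically with a closed subset $E_0$ of a Polish space $E$. Then $F$ is a closed face of a metrizable Choquet simplex $\Delta$ with $\partial_e\Delta\cong E$.*

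*Proof.* **Step 1: a compactification.** Use Dugundji's construction. Take a locally finite partition of unity $(\phi_i)$ on $E\setminus E_0$ and points $z_i\in E_0$ with $d(x,z_i)\le3d(x,E_0)$ whenever $\phi_i(x)>0$. Then $r(x)=\sum_i\phi_i(x)z_i$ extends the inclusion of $E_0$ to a continuous map $r:E\to F$.

Suppose $x_k\notin E_0$, $d(x_k,E_0)\to0$ and $r(x_k)\to x\in E_0$. Since $x$ is extreme, the measures $\sum_i\phi_i(x_k)\delta_{z_i}$ converge to $\delta_x$. Some points of their supports then converge to $x$, so $x_k\to x$.

Let $\iota:E\to[0,1]^{\mathbb N}$ be an embedding and put $w=\min(1,d(\cdot,E_0))$. By the preceding paragraph, $(r,w,w\iota)$ embeds $E$ in $F\times[0,1]\times[0,1]^{\mathbb N}$. Identify $F$ with $F\times\{0\}\times\{0\}$, and put $K=\overline E\cup F$.

Then $K$ is compact, $E\cap F=E_0$, and $E\setminus F$ is dense in $K\setminus F$. From now on $d$ is a metric on $K$. Since $E$ is a $G_\delta$ in $K$, there are compact sets
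$$F=C_0\subset C_1\subset\cdots\qquad\text{with union }F\cup(K\setminus E).$$
Put $W_m=K\setminus C_{m-1}$ and $L_m=C_m\setminus C_{m-1}$. We will turn each point of $L_m$ into a nontrivial average of nearby points of $E$.

**Step 2: averaging operators.** Let $0<\varepsilon_m\le4^{-m}$, to be chosen below. For each $z\in W_m$, choose $a_z,b_z\in E\setminus F$ and a neighbourhood $B_z\subset W_m$ such that
$$d(y,a_z),\ d(y,b_z)\le\varepsilon_m\,d(y,C_{m-1})\qquad(y\in B_z).\tag{4.4}$$
Arrange that $a_z\ne b_z$ if $z\in L_m$, and that $B_z\cap L_m=\emptyset$ otherwise. Take a locally finite partition of unity $(\psi_z)$ on $W_m$ subordinate to $(B_z)$. Put
$$P_mf(y)=\sum_z\psi_z(y)\frac{f(a_z)+f(b_z)}2\quad(y\in W_m),\qquad P_mf=f\ \text{ on }C_{m-1}.$$
By (4.4), $P_m$ maps $C(K)$ to itself.

Let $D_m=\{a_z,b_z:\psi_z\ne0\}$. By (4.4) and local finiteness, $D_m$ is closed in $W_m$. It lies in $E\setminus F$, so it misses every $C_l$. Choose a continuous $\chi_m:W_m\to[0,1]$ with $\chi_m^{-1}(1)=L_m$ and $\chi_m=0$ on $D_1\cup\dots\cup D_m$. Extend it by zero, and set
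$$S_{m,n}f=f+\chi_m^{\,n}\,(P_mf-f)\qquad(n\ge1).$$
Because $P_mf-f$ vanishes on $C_{m-1}$, this is a positive unital operator on $C(K)$.

Define
$$\mathcal A_0=\{f\in C(K):f|_F\text{ is affine}\},\qquad\mathcal A_m=\{f\in\mathcal A_{m-1}:P_mf=f\text{ on }L_m\},$$
and $\mathcal A=\bigcap_m\mathcal A_m$. The function $S_{m,n}f$ agrees with $f$ on $C_{m-1}\cup D_1\cup\dots\cup D_m$, and with $P_mf$ on $L_m$. Hence $S_{m,n}\mathcal A_{m-1}\subset\mathcal A_m$.

Fix a dense sequence $(g_p)$ in $\mathcal A_0$. Choose the $\varepsilon_m$ recursively, so small that $\|P_mf-f\|\le2^{-m}$ for the finitely many functions
$$f=S_{m-1,n}\cdots S_{1,n}g_p\qquad(n,p\le m).$$
Then $g_{p,n}=\lim_mS_{m,n}\cdots S_{1,n}g_p$ exists uniformly. It lies in $\mathcal A$, has norm at most $\|g_p\|$, and equals $g_p$ on $F$.

**Step 3: $g_{p,n}\to g_p$ pointwise on $E$.** Let $x\in E\setminus F$ and fix $k$. Put $\delta=d(x,C_k)>0$, and let $B$ be the closed ball about $x$ of radius $4^{-k}\delta/2$.

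For $l>k$ and $y\in B$, (4.4) shows that $S_{l,n}f(y)$ is an average of values of $f$ at points within $\frac32 4^{-l}\delta$ of $y$. These distances sum over $l>k$ to the radius of $B$. So for every $m>k$, the number $S_{m,n}\cdots S_{k+1,n}f(x)$ is an average of values of $f$ on $B$.

The compact set $B$ misses $C_k$. So, uniformly on $B$,
$$|S_{k,n}\cdots S_{1,n}g_p-g_p|\le2\|g_p\|\sum_{l\le k}\chi_l^{\,n}\longrightarrow0\qquad(n\to\infty).$$
Therefore $\limsup_n|g_{p,n}(x)-g_p(x)|$ is at most the oscillation of $g_p$ on $B$. Let $k\to\infty$.

**Step 4: the simplex.** Let $\Delta$ be the state space of $\mathcal A$. We claim that integration is an affine bijection from the set $\operatorname{Prob}(E)$ of Borel probability measures onto $\Delta$.

To see that it is onto, represent a state by a probability measure on $K$. Replace its part on each $L_m$ by the image of that part under the kernel $P_m$. Replace its part on $F$ by the measure on $\partial_eF$ with the same integrals of continuous affine functions. The result lives on $E$ and represents the same state.

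For injectivity, suppose a signed measure on $E$ annihilates $\mathcal A$. By Step 3 and dominated convergence, it annihilates $\mathcal A_0$. It is therefore carried by $E\cap F=\partial_eF$ and annihilates $\operatorname{Aff}F$. Since $F$ is a simplex, it is zero.

The cone over $\operatorname{Prob}(E)$ is a lattice. So $\Delta$ is a Choquet simplex whose extreme points are the evaluations at points of $E$.

The evaluation map $\mathrm{ev}:K\to\Delta$ is continuous. For $y\notin E$, the measure on $E$ representing $\mathrm{ev}(y)$ is not a point mass. Hence $\mathrm{ev}^{-1}(\mathrm{ev}(x))=\{x\}$ for every $x\in E$. Since $K$ is compact, $\mathrm{ev}|_E$ is a homeomorphism onto $\partial_e\Delta$. Finally, $\mathrm{ev}|_F$ is an affine homeomorphism onto the face $\operatorname{Prob}(E_0)$. ∎

### 4.3. Construction of the algebra

Let $E$ be Polish and not σ-compact. Let $(Y_j)$ and $F$ be as in §4.1.

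By Hurewicz's theorem, $E$ contains a closed copy of $\mathbb N^{\mathbb N}$ [K, Theorem 7.10]. That space contains a closed copy of every zero-dimensional Polish space [K, Theorem 7.8]. Propositions 4.2 and 4.3 thus give a metrizable simplex $\Delta$ with closed face $F$ and $\partial_e\Delta\cong E$.

Write $p_j:F\to\operatorname{Prob}(Y_j)$ for the canonical maps. There are continuous maps $a_j:Y_j\to F$ such that, for every $i$ and $f\in C(Y_i)$,
$$\sup_{y\in Y_j}|a_j(y)(f)-T_{ij}f(y)|\longrightarrow0.\tag{4.5}$$
Indeed, given finitely many $f$ and a tolerance, (L) provides a suitable trace for each $y\in Y_j$ once $j$ is large. Patch these traces with a partition of unity, and then use a diagonal argument.

Integrating (4.5) and using density gives, for every $g\in\operatorname{Aff}F$,
$$\sup_{\tau\in F}|p_j(\tau)(g\circ a_j)-g(\tau)|\longrightarrow0.\tag{4.6}$$

We will choose $0=j_0<j_1<\cdots$. Form $X_k$ from $Y_{j_k}\sqcup\Delta$ by attaching an arc from some $y_k\in Y_{j_k}$ to $a_{j_k}(y_k)\in\Delta$. Then $X_k$ is compact, metrizable and contractible. Define $\pi_k:X_k\to\Delta$ to be $a_{j_k}$ on $Y_{j_k}$, constant on the arc, and the identity on $\Delta$.

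We recursively construct a system on the $X_k$, with operators $T'_{ik}$, together with

- finite sets $G_k\subset\operatorname{Aff}\Delta$ and $H_k\subset C(X_k)$, and
- continuous affine maps $b_k:\Delta\to\operatorname{Prob}(X_k)$ extending $p_{j_k}$,

such that
$$|b_k(\tau)(g\circ\pi_k)-g(\tau)|\le2^{-k}\qquad(g\in G_k,\ \tau\in\Delta),\tag{4.7}$$
$$|T'_{k,k+1}h(x)-b_k(\pi_{k+1}x)(h)|\le2^{-k}\qquad(h\in H_k,\ x\in X_{k+1}).\tag{4.8}$$

Start with $G_0=\emptyset$. Suppose that $j_k$ and $G_k$ are given, and that $p_{j_k}$ satisfies (4.7) on $F$.

**Choice of $b_k$.** We use Lazar's selection theorem [La]: a lower semicontinuous map with convex graph, from a Choquet simplex to the nonempty closed convex subsets of a Fréchet space, has a continuous affine selection.

Embed $\operatorname{Prob}(X_k)$ affinely in $\mathbb R^{\mathbb N}$. Assign to $\tau\in\Delta$ the set of measures $\mu$ with $|\mu(g\circ\pi_k)-g(\tau)|\le2^{-k}$ for all $g\in G_k$. This assignment has convex graph. It is lower semicontinuous because $\delta_\tau$ satisfies the inequalities strictly. Both properties persist when we replace the value by $\{p_{j_k}(\tau)\}$ on the closed face $F$. Let $b_k$ be a selection.

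**Choice of the finite sets.** Let $H_k$ contain $G_k\circ\pi_k$, the image of $H_{k-1}$, and the images of the first $k$ terms of fixed dense sequences in $C(X_0),\dots,C(X_k)$.

Let $G_{k+1}$ contain $G_k$, the functions $\tau\mapsto b_k(\tau)(h)$ for $h\in H_k$, and the first $k$ terms of a fixed dense sequence in $\operatorname{Aff}\Delta$.

**Choice of the connecting maps.** Give $X_k$ a metric of diameter at most $1$, and $\operatorname{Prob}(X_k)$ the corresponding 1-Wasserstein metric. Fix $\delta>0$ and put $N=n_{j_{k+1}}/n_{j_k}$.

We claim that for all large $j_{k+1}$, the $N$ maps $\lambda_e:Y_{j_{k+1}}\to Y_{j_k}$ extend to continuous maps $\lambda'_e:X_{k+1}\to X_k$ such that the empirical measure $\frac1N\sum_e\delta_{\lambda'_e(x)}$ is always within $4\delta$ of $b_k(\pi_{k+1}x)$.

*On $Y_{j_{k+1}}$,* the distance is at most $\delta$ by (4.5).

*On $\Delta$,* choose a finite set $\Omega\subset X_k$ and a partition of unity $(\theta_\omega)_{\omega\in\Omega}$, with $\theta_\omega$ supported within $\delta/2$ of $\omega$. Put $t(\tau)=(b_k(\tau)(\theta_\omega))_\omega$. Since $X_k$ is path connected, there is a continuous $c:\operatorname{Prob}(\Omega)\to X_k$ with $c(\delta_\omega)=\omega$; it can be taken to factor through an interval. Use the $N$ maps $c\circ R_m\circ t$. The distance is at most $\delta/2+|\Omega|/N\le\delta$.

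*On the arc,* the two endpoint $N$-tuples have empirical measures within $2\delta$ of each other. By Birkhoff's theorem, an optimal coupling is given by a permutation. Number the maps on $\Delta$ according to this permutation. Then move the $N$ points to their partners one at a time. The empirical measure stays within $2\delta+1/N\le3\delta$ of its initial value. This proves the claim.

Finally, replace some of the $\lambda'_e$ by the constant maps required in (S). Their number does not depend on $j_{k+1}$. Taking $\delta$ small and then $j_{k+1}$ large, we can arrange that:

- (4.8) holds;
- the proportion of replaced maps is at most $2^{-k-4}$;
- $p_{j_{k+1}}$ satisfies (4.7) on $F$ at stage $k+1$, by (4.6).

This completes the recursion. Let $A$ be the limit algebra.

**Invariants of $A$.** The algebra is simple by (S). The $X_k$ are contractible and each $N$ is a power of $2$, so $K_0(A)=\mathbb Z[1/2]$ and $K_1(A)=0$.

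Conditions (4.7) and (4.8), with our choice of finite sets, form an approximate intertwining in Elliott's sense. Explicitly, the formulas
$$g\mapsto\lim_k\,[g\circ\pi_k],\qquad[h]\mapsto\lim_k\,b_k(\cdot)(T'_{ik}h)\quad(h\in C(X_i))$$
converge with summable errors on dense sets. They define mutually inverse positive unital maps between $\operatorname{Aff}\Delta$ and $\operatorname{Aff}T(A)$. Hence $T(A)\cong\Delta$.

**Failure of 𝒵-stability.** We use the Chern class argument of Villadsen [V1] and Toms [T].

Let $M=S^2\times S^2\subset Q$. Let $\eta\subset M\times\mathbb C^4$ be the sum of the two pulled-back Hopf line bundles, so that $c_2(\eta)\ne0$. Extend the projection onto $\eta$, by a retraction, to a projection $P$ on a neighbourhood of $M$. Choose a function $0\le g\le1$ supported in that neighbourhood with $g|_M=1$. Extend $q$ to a continuous map $X_0\to Q$, and put
$$a=g\circ q\in A_0,\qquad b=(gP)\circ q\in M_4(A_0).$$

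Since $\dim M=4$, the rank-six bundle $\eta^{\oplus3}$ has a trivial subbundle of rank four. So $4[a]\le3[b]$ in the Cuntz semigroup.

Suppose $A$ were 𝒵-stable. Its Cuntz semigroup would be almost unperforated [R], so $a\precsim b$. At some stage $k$, the images $a_k,b'_k$ of $a,b$ would then satisfy $\|x^*b'_kx-a_k\|<1/2$ for some matrix $x$ over $A_k$.

Put $n=n_{j_k}$, and let $l$ be the number of paths to stage $k$ that use no replaced map. Then $l\ge7n/8$. By (4.3), there is a copy of $M^l$ in $Y_{j_k}\subset X_k$ on which these paths, followed by $q$, are the coordinate projections.

Over this copy, $a_k$ is the identity on a trivial subbundle of rank $l$, and the range of $b'_k$ lies in $\eta^{\times l}\oplus\mathbb C^{4(n-l)}$. So $(b'_k)^{1/2}x$ embeds the first bundle in the second. The complement has rank $l+4(n-l)<2l$. Yet its Chern class $c_{2l}$ equals $c_2(\eta)^{\times l}\neq0$. This contradiction proves Theorem B. ∎

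## 5. Proof of Theorem C

We alternate two kinds of connecting maps, modelled on Villadsen's constructions in [V2] and [V1]. The first reduces the variation of traces. The second produces invertible approximants. Both preserve Chern class obstructions.

Consider $\operatorname{End}(\xi)$, where $\xi$ is a bundle over a finite connected complex $X$. For $\zeta\in K^0(X)$, let $\deg\zeta$ be the largest $d$ with $c_d(\zeta)\ne0$ in $H^{2d}(X;\mathbb Q)$. Call $\zeta$ *obstructed* if
$$0<\operatorname{rank}\zeta<\deg\zeta.$$
An obstructed class is not represented by a vector bundle.

In both moves below, $\zeta$ is obstructed, of rank $r$ and degree $d$, and $\Omega\subset X$ is finite and nonempty.

**Move I.** Let $X'=X\times\mathbb{CP}^m$. Let $L$ be the hyperplane bundle and put $t=c_1(L)$. Define
$$\varphi(f)=(f\otimes1_L)\oplus\bigoplus_{z\in\Omega}f(z).$$
The image of $\zeta$ is $\zeta'=\zeta\otimes L+|\Omega|r$, and
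$$c(\zeta')=\sum_ic_i(\zeta)(1+t)^{r-i}.$$
The component of this class in $H^{2d}(X)\otimes H^{2m}(\mathbb{CP}^m)$ is $\binom{r-d}{m}c_d(\zeta)t^m$. It is nonzero because $r-d$ is negative.

Thus $\deg\zeta'\ge d+m$, while $\operatorname{rank}\zeta'$ does not depend on $m$. For large $m$ the class $\zeta'$ is obstructed, even after adding a trivial bundle of any prescribed rank.

This move divides the oscillation of the normalized trace function $x\mapsto\operatorname{tr}f(x)$ by $1+|\Omega|\ge2$.

**Move II.** Choose $K$ such that $\xi$ embeds in $X\times\mathbb C^K$. Let $X'=X^N$, and define
$$\varphi(f)(x_1,\dots,x_N)=\bigoplus_{i=1}^Nf(x_i)\oplus\bigoplus_{z\in\Omega}f(z)^{\oplus K}.$$
The image of $\zeta$ has degree $Nd$ and rank $(N+K|\Omega|)r$. It is obstructed for large $N$. This move does not increase the oscillation of trace functions.

*Claim: if $f(z)$ is singular for some $z\in\Omega$, then $\varphi(f)$ is a limit of invertible elements.*

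After multiplying the constant summands by invertible matrices, $\varphi(f)$ takes the form
$$f_1\oplus\dots\oplus f_N\oplus0_K\oplus C.$$
Here $C$ is a constant matrix, and $f_i$ acts on the $i$th pull-back $\xi_i$ of $\xi$. This element is the product of $1\oplus C$ and $N$ further factors. The $i$th factor is $f_i\oplus0_K$ on $\xi_i\oplus\mathbb C^K$ and the identity elsewhere.

The constant factor is a limit of invertibles. For the $i$th factor, write $\mathbb C^K\cong\xi_i\oplus\xi_i^\perp$. Then $f_i\oplus0_K$ is the limit, as $\varepsilon\to0$, of the invertible elements
$$\begin{pmatrix}f_i&\varepsilon\\ \varepsilon&0\end{pmatrix}\oplus\varepsilon1_{\xi_i^\perp}.$$
This proves the claim.

**The construction.** Start with the trivial line bundle over $S^2\times S^2$. We keep a finite list of obstructed classes. Initially it contains only $[\eta]-1$, which has rank $1$ and degree $2$.

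Alternate the two moves. At step $k$, with $\mathcal F_k$ as in (S), let $\Omega$ contain

- a point where $f$ attains its norm, for each $f\in\mathcal F_k$;
- a point where $f$ is singular, for each noninvertible $f\in\mathcal F_k$.

Choose $m$ or $N$ so large that the images of all listed classes remain obstructed. If step $k$ is Move I, also add to the list an obstructed class whose rank exceeds $k$ times the rank of the new unit. This is possible by adding a trivial bundle to a listed class and taking $m$ large.

Let $A$ be the limit. It is simple by (S). Trace functions become asymptotically constant, so $A$ has a unique trace $\tau$. By the claim, a dense subset of $A$ lies in the closure of the invertibles, so $A$ has stable rank one.

Both moves preserve the ratio of the rank of a class to the rank of the unit. So for every $k$ there is a listed class $[P]-[P']$ with $\tau(P)-\tau(P')>k$. If $P'\precsim P$ over $A$, the same would hold at a finite stage. The class would then be represented by a bundle at that stage, although it is obstructed there. Hence $A$ has infinite radius of comparison.

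In particular $A$ fails strict comparison, so it is not 𝒵-stable [R]. Since it has a unique trace, Theorem A (or already [N]) shows that it is not an AH algebra with diagonal maps. ∎
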